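\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumitem}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}
\newtheorem{Def}{Definition}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\hfill $\square$\medskip}

\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\etamax}{\eta^\star}
\newcommand{\etamin}{\eta_\star}
\newcommand{\lambdamax}{\|\lambda\|}

\begin{document}

\title{A convexity approach to uniqueness and asymptotics for BSDEs with singular terminal condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Graewe and Popier which links the solution $Y$ of a BSDE with terminal value $+\infty$ to the solution $H$ of a BSDE with singular generator. Uniqueness of $Y$ follows from one convexity inequality, and the properties of $H$ are deduced from it, under fewer hypotheses. We also show by an example that the uniqueness claim for $H$ is false if read literally, and we prove it in a class which is optimal on the $L^p$ scale.
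\end{abstract}

\section{Introduction}

The subject of this note is the backward stochastic differential equation (BSDE) with {\it singular} terminal condition
\begin{equation} \label{eq:Y}
-dY_t = \frac{1}{\eta_t} f(Y_t)\, dt + \lambda_t\, dt - Z^Y_t dW_t, \qquad \lim_{t\to T} Y_t=+\infty .
\end{equation}
The Brownian motion $W$ takes values in $\bR^d$, $(\cF_t)$ is its augmented filtration, and $\eta$ and $\lambda$ are progressively measurable. For $f(y)=-y|y|^q$, this equation gives the value of an optimal liquidation problem with price impact governed by $\eta$ \cite{AJK}.

A minimal solution is usually built by {\it penalization}, that is, as the limit of solutions with finite terminal values \cite{P,AJK,KP}. In the power case, uniqueness was obtained in \cite{GHS} through the control problem. Graewe and Popier \cite{GP} treat general functions $f$ by an {\it asymptotic approach}. Their standing assumptions are in force throughout this note.
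\begin{enumerate}[label=\textbf{(A\arabic*)}]
\item \label{A1} {\it The bounds $\etamin \leq \eta \leq \etamax$ and $0 \leq \lambda \leq \lambdamax$ hold with constants $0<\etamin<\etamax$ and $\lambdamax\ge0$.}
\item \label{A2} {\it $f\in C^1(\bR)$ is non-increasing and vanishes at $0$.}
\item \label{A3} {\it $G(x)=\int_x^\infty \frac{dy}{-f(y)}$ is finite for every $x>0$.}
\end{enumerate}
Under further conditions, recalled in Section \ref{sect:main}, their main result\footnote{Statement numbers refer to the arXiv text of \cite{GP}, which is the version discussed here.} \cite[Theorem 1]{GP} says that \eqref{eq:Y} has a {\it unique solution}, and that
\begin{equation} \label{eq:expansion}
Y_t = \phi(A_t) - \phi'(A_t) H_t, \qquad \phi=G^{-1},\qquad A_t = \bE \left[ \int_t^T \frac{ds}{\eta_s} \,\bigg|\, \cF_t \right],
\end{equation}
where $H$ is the unique solution of a BSDE with terminal value $0$ and {\it singular generator}. The recent paper \cite{AKP}, which builds a numerical scheme on a related expansion, quotes uniqueness and \eqref{eq:expansion} from the journal version of \cite{GP}. We know of no other proof.

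\medskip
In \cite{GP}, uniqueness is proved first for $H$ and then transferred to $Y$. The proof of the theorem uses weighted moment estimates for the martingale parts of $Y$ and $A$, the John--Nirenberg inequality, Malliavin calculus and a change of measure. We argue in the opposite direction and need none of these.
\begin{itemize}
\item Any solution $\widehat Y$ lies between the minimal solution $Y$ and a constant multiple of $Y$. By concavity of $f$, for small $\eps>0$ the process $Y-\eps(\widehat Y-Y)$ is a supersolution which still explodes at $T$. So it dominates $Y$, and $\widehat Y=Y$.
\item The process $H$ defined by \eqref{eq:expansion} is bounded, and the singular part of its generator has a sign. It\^o's formula for $(1+H)^2$ then gives all the required integrability.
\item Every non-negative solution $H$ yields a solution of \eqref{eq:Y}, so there is only one. An integrating factor rules out negative values.
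\end{itemize}
Condition (C4) of \cite{GP} is never used, and uniqueness of $Y$ requires neither their condition (C3) nor any regularity of $\eta$.

\medskip
{\it One clause of the theorem has to be corrected.} In \cite{GP}, $H$ is claimed to be unique among solutions of arbitrary sign having only first moments. This is false: in the appendix we give data which satisfy all the hypotheses of \cite{GP} and admit a second, negative, solution. We prove uniqueness among the solutions such that $\sup_t H_t^-$ has a moment of some order $p>1$. For the examples treated in \cite{GP} we also prove the literal claim. All other assertions of the theorem are proved as stated.

\medskip
The convexity argument is borrowed from the theory of semilinear PDEs, where it goes back to Marcus and V\'eron \cite{MV}; see \cite{AV} for a parabolic version and \cite{DKS} for a related method. For BSDEs, convexity or concavity in the variable $z$ is used for uniqueness in \cite{BH} and, with a singular terminal condition, in \cite{LT}. Section \ref{sect:sing} consists of known arguments: penalization, the shift of the singularity from \cite{P,GHS}, and the lower barrier $\phi(A)$ from \cite{AJK,GP}. Lemmas \ref{lem:k} and \ref{lem:A} are also essentially in \cite{GP}. We prove all of them again. Besides standard stochastic calculus, we rely only on the theorem of Pardoux and Peng \cite{PP}: a BSDE whose generator is uniformly Lipschitz and bounded at the origin, and whose terminal value is square integrable, has a square integrable solution.

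\medskip
Section \ref{sect:sing} constructs the minimal solution. The theorem is stated and proved in Section \ref{sect:main}. The counterexample, on which the proof does not depend, is in the appendix. The letter $C$ stands for deterministic positive constants, not always the same.

\section{The BSDE with singular terminal condition} \label{sect:sing}

For $p\ge1$, let $\bD^p(0,T)$ be the set of adapted c\`adl\`ag processes $X$ with $\sup_{t\le T}|X_t|\in L^p$, let $\bH^p(0,T)$ be the set of predictable processes $Z$ with $(\int_0^T|Z_t|^2dt)^{1/2}\in L^p$, and let $\bS^p=\bD^p\times\bH^p$. We write $(0,T-)$ when the property is required on $[0,S]$ for each $S<T$.

\begin{Def} \label{def:Y}
A solution of \eqref{eq:Y} is a pair $(Y,Z^Y)$, in $\bS^p(0,T-)$ for some $p>1$, such that a.s. the dynamics \eqref{eq:Y} holds on $[0,T)$, $Y\geq0$, and $Y_t\to+\infty$ as $t\to T$.
\end{Def}

It is convenient to work with the non-negative quantities
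$$\gamma=1/\eta,\qquad g=-f \ \text{ on } [0,\infty),\qquad \psi=-\phi'.$$
We also write $g=-f$ on $(-\infty,0)$. Since $g(y)\le Cy$ for small $y>0$, $G$ is a decreasing bijection of $(0,\infty)$. Its inverse $\phi$ satisfies $\phi(0+)=+\infty$, $\psi=g\circ\phi$ and $\phi''=(g'\circ\phi)\psi\geq0$. Moreover $y/g(y)\le 2G(y/2)$, so that
\begin{equation} \label{eq:ratio}
\lim_{x\to0}\phi(x)/\psi(x)=0.
\end{equation}
Martingale representation and \ref{A1} give
\begin{equation} \label{eq:A}
-dA_t=\gamma_t\,dt+Z^A_tdW_t,\qquad \frac{T-t}{\etamax}\le A_t\le\frac{T-t}{\etamin}.
\end{equation}

The {\it drift} of an It\^o process is the coefficient of $dt$ in its differential. An It\^o process $U$ is a {\it subsolution} if its drift is at least $\gamma g(U)-\lambda$, and a {\it supersolution} if its drift is at most $\gamma g(U)-\lambda$.

\begin{Lem} \label{lem:comp}
Let $S\le T$, and let $X$ be an It\^o process on $[0,S)$ whose drift is non-negative on $\{X>0\}$, for instance a subsolution minus a supersolution. If $\sup_{t<S}X_t^+$ is integrable and $X_t^+\to0$ a.s. as $t\to S$, then $X\le0$.
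\end{Lem}
\begin{proof}
By Tanaka's formula, $X^+$ is a local submartingale. Being dominated, it is a submartingale, and $\bE X_t^+\le\lim_{s\to S}\bE X_s^+=0$.
\end{proof}

\begin{Lem} \label{lem:upper}
Let $\vartheta(x)=\phi(x/\etamax)+\lambdamax x$. Every subsolution $U\in\bD^1(0,T-)$ satisfies $U_t\le\vartheta(T-t)$ on $[0,T)$.
\end{Lem}
\begin{proof}
Fix $S<T$. The positive function $V_t=\vartheta(S-t)$ explodes at $S$. It is a supersolution on $[0,S)$, because
$$V_t'=\frac1{\etamax}\,g\Big(\phi\Big(\frac{S-t}{\etamax}\Big)\Big)-\lambdamax\le\gamma_tg(V_t)-\lambda_t .$$
Apply Lemma \ref{lem:comp} to $U-V$ and let $S\to T$.
\end{proof}

\begin{Prop} \label{prop:min}
The BSDE \eqref{eq:Y} has a solution $(Y,Z^Y)$ such that $\phi(A)\le Y\le V$ for every non-negative supersolution $V$ on $[0,T)$ which tends a.s. to $+\infty$ at $T$.
\end{Prop}
\begin{proof}
For $n\geq1$, put $N=\phi(1/n)+\lambdamax T$ and replace $g(y)$ by $g(y^+\wedge N)$, which is Lipschitz and non-decreasing. By \cite{PP}, the resulting BSDE with terminal value $\phi(1/n)$ has a solution $(Y^n,Z^n)\in\bS^2(0,T)$. Lemma \ref{lem:comp}, applied to this BSDE, gives $0\le Y^n_t\le\phi(1/n)+\lambdamax(T-t)$. So the truncation is inactive.

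Since $\phi''\ge0$, It\^o's formula shows that $\phi(A+1/n)$ is a bounded subsolution. Lemmas \ref{lem:comp} and \ref{lem:upper} yield
$$\phi(A_t+1/n)\le Y^n_t\le Y^{n+1}_t\le\vartheta(T-t).$$
Let $Y=\lim_n Y^n$. Then $Y\ge\phi(A)$, so $Y$ explodes at $T$. For $S<T$, the martingales $Y^n_t+\int_0^t(\lambda_s-\gamma_sg(Y^n_s))ds$ are uniformly bounded on $[0,S]$ and converge at each time. By Doob's inequality and It\^o's isometry, they converge in $\bD^2(0,S)$ and $Z^n$ converges in $\bH^2(0,S)$. Hence the limit is a solution. Finally, if $V$ is as in the statement, then $(Y^n-V)^+$ is bounded and tends to $0$ at $T$. Thus $Y^n\le V$ by Lemma \ref{lem:comp}.
\end{proof}

\section{Uniqueness and asymptotic behaviour: the main result} \label{sect:main}

The additional hypotheses of \cite{GP} are the following.
\begin{enumerate}[label=\textbf{(C\arabic*)}]
\item \label{C1} {\it On $(0,\infty)$, the function $g=-f$ is convex and $C^2$.}
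\item \label{C2} {\it For some $\delta>0$, $G^{-\delta}$ is convex near $+\infty$. Equivalently, its inverse $u\mapsto\phi(u^{-1/\delta})$ is concave near $+\infty$.}
\item \label{C3} {\it The function $u\mapsto g(\phi(u^{-1/\delta}))=\psi(u^{-1/\delta})$ is increasing and concave near $+\infty$.}
\item \label{C4} {\it For some $\rho\in(0,1)$, $y\,G(y)^{\rho-1}/g(y)$ is bounded near $+\infty$.}
\end{enumerate}
\begin{enumerate}[label=\textbf{(H)}]
\item \label{H} {\it $d\gamma_t=b^\gamma_tdt+\sigma^\gamma_tdW_t$ with bounded processes $b^\gamma$ and $\sigma^\gamma$.}
\end{enumerate}
In \cite{GP}, \ref{H} has a second alternative, in which $b^\gamma_t$ and $\sigma^\gamma_t$ are Lipschitz functions of $\gamma_t$. As $\gamma$ is bounded, this is a special case of the condition above.

Under \ref{C1} we have $g'(y)\ge g(y)/y>0$ for $y>0$. Hence $\psi'<0$ and $\psi''=(g''\circ\phi)\psi^2+(g'\circ\phi)^2\psi>0$, and the functions
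$$k_1(x)=-x\frac{\phi''(x)}{\phi'(x)}=-x\frac{\psi'(x)}{\psi(x)}=x\,g'(\phi(x)),\qquad k_2(x)=-x\frac{\psi''(x)}{\psi'(x)}$$
are positive and continuous. Set $\kappa^i_t=k_i(A_t)$, $\beta_t=Z^A_t/A_t$ and
$$\varpi_t=\frac{\lambda_t}{\psi(A_t)}+\frac{\kappa^1_t}{2}A_t|\beta_t|^2\ge0,\qquad a_t=\frac{\kappa^1_t\kappa^2_t}{2}|\beta_t|^2,\qquad b_t=\kappa^1_t\beta_t.$$
The generator introduced in \cite{GP} is $F^H=F+L$, where
\begin{align*}
F(t,h)&=-\frac{\gamma_t}{\psi(A_t)}\Big[g\big(\phi(A_t)+\psi(A_t)h\big)-g(\phi(A_t))-g'(\phi(A_t))\psi(A_t)h\Big]\mathbf 1_{h\ge0},\\
L(t,h,z)&=\varpi_t+a_th+b_t\cdot z.
\end{align*}
Convexity of $g$ gives $F\le0$. The BSDE with singular generator is\footnote{Both signs of the stochastic integral occur in \cite{GP}. We take the one with which $F^H$ is computed there.}
\begin{equation} \label{eq:H}
H_t=\int_t^TF^H(s,H_s,Z^H_s)\,ds-\int_t^TZ^H_sdW_s ,
\end{equation}
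and its solutions are understood as in \cite{JR,GP}.

\begin{Def} \label{def:H}
A solution of \eqref{eq:H} is an adapted pair $(H,Z^H)$ such that $Z^H\in\bH^1(0,T)$, $\bE\int_0^T|F^H(s,H_s,Z^H_s)|ds<\infty$, and a.s. \eqref{eq:H} holds for all $t\in[0,T]$.
\end{Def}
Such a process $H$ is continuous and vanishes at $T$. It belongs to $\bD^1(0,T)$ by the Burkholder--Davis--Gundy inequality.

\begin{Thm} \label{thm:main}
Assume {\rm\ref{A1}} to {\rm\ref{A3}}, {\rm\ref{C1}} and {\rm\ref{C2}}.
\begin{enumerate}
\item[{\rm(i)}] The BSDE \eqref{eq:Y} has a unique solution $(Y,Z^Y)$, and $\phi(A)\le Y\le C\phi(A)$.
\end{enumerate}
Assume in addition {\rm\ref{C3}} and {\rm\ref{H}}.
\begin{enumerate}
\item[{\rm(ii)}] There is a solution $(H,Z^H)$ of \eqref{eq:H} such that $Y=\phi(A)-\phi'(A)H$ on $[0,T)$, both sides tending to $+\infty$ at $T$. The process $H$ is non-negative and bounded, and $Z^H\in\bH^2(0,T)$.
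\item[{\rm(iii)}] Every solution $(\widehat H,\widehat Z)$ of \eqref{eq:H} with $\widehat H^-\in\bD^p(0,T)$ for some $p>1$ is equal to $(H,Z^H)$. If $\int_0^1|k_1'(x)|dx<\infty$, this holds for every solution of \eqref{eq:H}.
\end{enumerate}
\end{Thm}
By Proposition \ref{prop:counter} in the appendix, the first assertion of (iii) fails for $p=1$, even under \ref{C4}.

\subsection{Examples} \label{ssect:examples}

The hypotheses on $f$ are checked in \cite[Section 3.1]{GP} for three families. For each of them $k_1$ is monotone and bounded near $0$. Hence $\int_0^1|k_1'|<\infty$, and $H$ is unique in the whole class of Definition \ref{def:H}.
\begin{itemize}
\item If $f(y)=-y|y|^q$, then $k_1=1+1/q$.
\item If $f(y)=1-e^{cy}$, then $k_1(x)=cx/(1-e^{-cx})$.
\item If $f(y)=-e^{cy^2}$ for large $y$, then $k_1(G(y))=\int_0^\infty e^{-u}\big(1+\frac{u}{cy^2}\big)^{-1/2}du$ for large $y$.
\end{itemize}

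\subsection{Properties of the coefficients}

Let $x_0=T/\etamin$ and $c_\eta=\etamin/\etamax$. By \eqref{eq:A}, $A_t\in(0,x_0]$ for $t<T$.

\begin{Lem} \label{lem:k}
Assume {\rm\ref{C1}}. Then {\rm\ref{C2}} means that $k_1\le1+\delta$ near $0$, and {\rm\ref{C3}} means that $k_2\le1+\delta$ near $0$. In particular they imply that $\kappa^1$, respectively $\kappa^2$, is bounded. Under {\rm\ref{C2}},
\begin{equation} \label{eq:doubling}
\psi(c_\eta x)\le C\psi(x),\qquad\phi(c_\eta x)\le C\phi(x),\qquad 0<x\le x_0.
\end{equation}
\end{Lem}
\begin{proof}
Let $w$ be $\phi$ or $\psi$. The derivative of $u\mapsto w(u^{-1/\delta})$ is $-\delta^{-1}x^{1+\delta}w'(x)>0$, where $x=u^{-1/\delta}$. It is non-increasing in $u$ exactly when it is non-decreasing in $x$, that is, when $-xw''(x)/w'(x)\le1+\delta$.

Under \ref{C2}, $\log(\psi(c_\eta x)/\psi(x))=\int_{c_\eta x}^xk_1(y)\,dy/y$ is thus bounded on $(0,x_0]$. This is the first inequality. Integrating it over $[x,x_0]$ gives $\phi(c_\eta x)\le\phi(c_\eta x_0)+C\phi(x)$. The second follows because $\phi(x)\ge\phi(x_0)>0$.
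\end{proof}

\begin{Lem} \label{lem:A}
Under {\rm\ref{H}}, $|A_t-\gamma_t(T-t)|\le C(T-t)^2$ and $\beta\in\bH^2(0,T)$.
\end{Lem}
\begin{proof}
For the first claim, integrate $|\bE[\gamma_s|\cF_t]-\gamma_t|\le C(s-t)$ over $s\in[t,T]$. The process $\bar A_t=A_t/(T-t)$ stays in $[1/\etamax,1/\etamin]$ and satisfies
$$d\bar A_t=\frac{\bar A_t-\gamma_t}{T-t}\,dt-\bar A_t\beta_t\,dW_t .$$
Its drift is bounded by the first claim. So the local martingale $\int_0^\cdot\bar A\beta\,dW$ is bounded on $[0,T)$, and its quadratic variation is integrable.
\end{proof}

The last lemma is needed only for solutions of \eqref{eq:H} which are not known to be non-negative. It concerns the integrating factor
$$\Gamma_t=\psi(A_t)\exp\Big(-\int_0^t\gamma_s\,g'(\phi(A_s))\,ds\Big).$$

\begin{Lem} \label{lem:Gamma}
Under {\rm\ref{C1}} to {\rm\ref{C3}} and {\rm\ref{H}}, $\sup_{t<T}\Gamma_t$ has moments of all orders. It is bounded if $\int_0^1|k_1'|<\infty$.
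\end{Lem}
\begin{proof}
We compare $A_s$, path by path, with $B_s=\gamma_T(T-s)$. Both lie in the interval $J_s=[(T-s)/\etamax,(T-s)/\etamin]$. By \eqref{eq:doubling} and the definition of $k_1$,
$$\psi(A_t)\le C\psi(B_t)=C\psi(B_0)\exp\Big(\int_0^t\frac{k_1(B_s)}{T-s}\,ds\Big).$$
By Lemma \ref{lem:A}, $\gamma_sg'(\phi(A_s))=\gamma_sk_1(A_s)/A_s\ge k_1(A_s)/(T-s)-C$. Therefore
$$\sup_{t<T}\Gamma_t\le Ce^I,\qquad I=\int_0^T\frac{|k_1(A_s)-k_1(B_s)|}{T-s}\,ds .$$
The numerator is at most $\int_{J_s}|k_1'|$. Fubini's theorem gives $I\le\log(1/c_\eta)\int_0^{x_0}|k_1'|$, which proves the second claim.

In general, $xk_1'(x)=k_1(x)(1+k_1(x)-k_2(x))$ is bounded on $(0,x_0]$. So the numerator is at most $C|A_s-B_s|/(T-s)\le C(T-s)+C|\gamma_T-\gamma_s|$, and
$$I\le C+C\int_0^T|\xi_s|\,\nu(ds),\qquad\xi_s=\frac1{\sqrt{T-s}}\int_s^T\sigma^\gamma_udW_u,\qquad\nu(ds)=\frac{ds}{2\sqrt{T(T-s)}}.$$
Here $\nu$ is a probability measure, and $\bE e^{c|\xi_s|}\le2\exp(c^2\|\sigma^\gamma\|_\infty^2/2)$ for all $c>0$. By Jensen's inequality with respect to $\nu$, $\bE e^{qI}<\infty$ for every $q>0$.
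\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\noindent{\it Step 1: proof of {\rm(i)}.} Let $Y$ be given by Proposition \ref{prop:min} and let $\widehat Y$ be any solution. By that proposition, Lemma \ref{lem:upper}, \eqref{eq:A} and \eqref{eq:doubling}, there is a constant $C_0$ such that
$$\phi(A)\le Y\le\widehat Y\le\phi(c_\eta A)+\lambdamax T\le C_0\,\phi(A).$$
Put $\eps=1/C_0$ and $V=(1+\eps)Y-\eps\widehat Y$. Then $V\ge\eps Y$, so $V$ is positive and explodes at $T$. Since $Y=(V+\eps\widehat Y)/(1+\eps)$ and $g$ is convex, the drift of $V$ satisfies
$$\gamma\big[(1+\eps)g(Y)-\eps g(\widehat Y)\big]-\lambda\le\gamma g(V)-\lambda .$$
Thus $V$ is a supersolution, and Proposition \ref{prop:min} gives $Y\le V$. This reads $\widehat Y\le Y$. Hence the two processes coincide, and so do their martingale parts.

\medskip
\noindent{\it Step 2: the change of unknown.} Let $H$ be any It\^o process on $[0,T)$, and write $dH=-\Phi\,dt+Z\,dW$. From \eqref{eq:A},
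$$d\psi(A)=\psi(A)\big[\big(\gamma g'(\phi(A))+a\big)dt+b\,dW\big].$$
Hence the drift of $\psi(A)H$ is
\begin{equation} \label{eq:drift}
\psi(A)\big[\gamma g'(\phi(A))H+aH+b\cdot Z-\Phi\big].
\end{equation}
The drift of $\phi(A)$ is $\gamma g(\phi(A))-\lambda+\psi(A)\varpi$. Adding the two, we find that if $H\ge0$, then $U=\phi(A)+\psi(A)H$ has drift
$$\gamma g(U)-\lambda+\psi(A)\big[F^H(\cdot,H,Z)-\Phi\big].$$
So, for $H\geq0$, $U$ follows the dynamics \eqref{eq:Y} on $[0,T)$ if and only if $\Phi=F^H(\cdot,H,Z)$.

\medskip
\noindent{\it Step 3: proof of {\rm(ii)}.} Define $H=(Y-\phi(A))/\psi(A)$ on $[0,T)$ and $H_T=0$. By Step 1, $0\le H\le C_0\phi(A)/\psi(A)$. In view of \eqref{eq:ratio}, $H$ is bounded and continuous at $T$. By Step 2, $dH=-(F+L)dt+Z^HdW$ on $[0,T)$, where $F$ and $L$ are evaluated along $(H,Z^H)$. Lemma \ref{lem:k} gives
\begin{equation} \label{eq:L}
|L|\le C\big(1+|\beta|^2+|\beta||Z^H|\big).
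\end{equation}
As $F\le0$, the drift of the bounded process $(1+H)^2$ is
$$|Z^H|^2-2(1+H)(F+L)\ge\tfrac12|Z^H|^2+2|F|-C(1+|\beta|^2).$$
Take expectations along a localizing sequence which increases to $T$. By monotone convergence and Lemma \ref{lem:A},
$$\bE\int_0^T\big(\tfrac12|Z^H|^2+2|F|\big)dt\le C+C\,\bE\int_0^T|\beta|^2dt<\infty .$$
By \eqref{eq:L}, $L$ is integrable as well. So the dynamics extends to $[0,T]$, and $(H,Z^H)$ solves \eqref{eq:H}.

\medskip
\noindent{\it Step 4: proof of {\rm(iii)}.} Let $(\widehat H,\widehat Z)$ solve \eqref{eq:H}. On $\{\widehat H<0\}$ we have $F=0$, so by \eqref{eq:drift} the drift of $X=-\Gamma\widehat H$ equals $\Gamma\varpi\ge0$ there. In both cases of (iii), Lemma \ref{lem:Gamma} and H\"older's inequality show that $X^+=\Gamma\widehat H^-$ has an integrable supremum. It tends to $0$ at $T$, since $\widehat H_T=0$ and $\sup_t\Gamma_t<\infty$. Lemma \ref{lem:comp} gives $\widehat H\ge0$.

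By Step 2, $\widehat Y=\phi(A)+\psi(A)\widehat H$ follows the dynamics \eqref{eq:Y}. It is positive, explodes at $T$ and belongs to $\bD^1(0,T-)$. By Lemma \ref{lem:upper} it is bounded on $[0,S]$ for each $S<T$, and hence so is its martingale part. It is therefore a solution in the sense of Definition \ref{def:Y}. Step 1 gives $\widehat Y=Y$, so $\widehat H=H$ and $\widehat Z=Z^H$. \hfill$\square$

\section{Summary}

Under \ref{A1} to \ref{A3}, the hypotheses of \cite{GP} play the following roles.
\begin{itemize}
\item \ref{C2} makes any two solutions of \eqref{eq:Y} comparable, and \ref{C1} then forces them to be equal.
\item \ref{C3} and \ref{H} serve only to control the linear part $L$ of the generator $F^H$.
\item \ref{C4} can be removed from the theorem.
\end{itemize}

\section{Appendix: a second solution of the BSDE with singular generator}

The proof of \cite[Proposition 3]{GP} applies a change of measure and the formula for linear BSDEs to an arbitrary solution of \eqref{eq:H}. Definition \ref{def:H} does not provide enough integrability for this step. First moments are known to be a delicate setting for generators of linear growth in $z$, see \cite{BHT}. Here the conclusion itself fails.

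\begin{Prop} \label{prop:counter}
There exist $f$, $\eta$ and $\lambda$ satisfying {\rm\ref{A1}} to {\rm\ref{A3}}, {\rm\ref{C1}} to {\rm\ref{C4}} and {\rm\ref{H}}, for which \eqref{eq:H} has a solution, in the sense of Definition \ref{def:H}, that is strictly negative on $[0,T)$.
\end{Prop}
\begin{proof}
We choose $k_1$ periodic in $\log x$ and solve \eqref{eq:H} forward in time from a negative value. The martingale part is tuned to the oscillations of $k_1$, so that the term $b\cdot z$ drives the solution to $0$.

\medskip
\noindent{\it Step 1: the data.} Let $d=T=1$, $\lambda=0$ and $\gamma_t=\chi(W_t)$, where $\chi(w)=\exp(\frac1{10}\cos w)$. Then \ref{A1} and \ref{H} hold. Define
$$\psi(x)=x^{-200}e^{100\cos\log x},\qquad\phi(x)=\int_x^\infty\psi(y)\,dy,$$
and let $f=-g$, with $g=\psi\circ\phi^{-1}$ on $(0,\infty)$ and $g=0$ on $(-\infty,0]$. Then $G=\phi^{-1}$ and
$$k_1(x)=100\,(2+\sin\log x),\qquad |xk_1'(x)|\le k_1(x).$$
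So $g'(\phi(x))=k_1(x)/x$ is positive and non-increasing in $x$. It tends to $0$ as $x\to\infty$, and so does $g(\phi(x))$. This gives \ref{A2}, \ref{A3} and \ref{C1}. We have $k_1\le300$ and $k_2=1+k_1-xk_1'/k_1\le302$, so \ref{C2} and \ref{C3} hold with $\delta=301$ by Lemma \ref{lem:k}. Finally $\phi(x)\le Cx\psi(x)$, which gives \ref{C4}.

Write $\tau=1-t$ and $r=-\log\tau$, and let $(P_s)$ be the Brownian semigroup. Then
$$A_t=\int_0^\tau P_s\chi(W_t)\,ds,\qquad Z^A_t=-\int_0^\tau P_s\chi'(W_t)\,ds.$$
Since $|P_s\chi-\chi|+|P_s\chi'-\chi'|\le Cs$, we obtain
$$\big|\log A_t-\tfrac1{10}\cos W_t+r\big|+\big|\beta_t-\tfrac1{10}\sin W_t\big|\le C\tau.$$
Consequently
\begin{equation} \label{eq:coef}
0\le\varpi_t\le C\tau,\qquad0\le a_t\le C,\qquad|b_t-10\,(2-\sin r)\sin W_t|\le1+C\tau.
\end{equation}

\medskip
\noindent{\it Step 2: the candidate.} Put $u(r,w)=1-\cos\frac{w-r}2\in[0,2]$ and $\theta_t=u(r,W_t)/\tau$. On $[0,1)$, let $K$ solve the linear SDE
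$$dK_t=(\varpi_t-a_tK_t-b_t\theta_tK_t)\,dt+\theta_tK_t\,dW_t,\qquad K_0=1.$$
Its coefficients are bounded on $[0,S]$ for each $S<1$, so $K\in\bD^p(0,1-)$ for all $p$. Moreover $K>0$ because $\varpi\ge0$. Since $F(t,h)=0$ for $h<0$, the pair $(\widehat H,\widehat Z)=(-K,-\theta K)$ satisfies $d\widehat H=-F^H(t,\widehat H,\widehat Z)dt+\widehat ZdW$ on $[0,1)$.

\medskip
\noindent{\it Step 3: $\bE K_t\le C\tau^2$.} The function
$$v(r,w)=-(2-\sin r)\cos w-\tfrac14\sin(w+r)+4\sin\tfrac{w-r}2$$
is bounded, and so are its derivatives. With $c_1=\cos\frac{w-r}2$ and $c_2=\cos(w+r)$, we have $u=1-c_1$ and $\cos r\cos w=\frac12c_2+c_1^2-\frac12$. Hence
\begin{align*}
v_r+u\,\big(v_w-(2-\sin r)\sin w\big)&=\big(\cos r\cos w-\tfrac14c_2-2c_1\big)+(1-c_1)\big(2c_1-\tfrac14c_2\big)\\
&=-\tfrac12-c_1^2+\tfrac14c_1c_2\le-\tfrac{31}{64}.
\end{align*}
Let $\Lambda_t=e^{10v(r,W_t)}$, which is bounded above and away from zero. As $dr=dt/\tau$, the drift of $\Lambda K$ is
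$$\Lambda\varpi+\Lambda K\Big[\frac{10v_r+u\,(10v_w-b)}{\tau}-a+5v_{ww}+50v_w^2\Big]\le C\tau+\Lambda K\Big[C-\frac5{2\tau}\Big].$$
Here we used \eqref{eq:coef} and $-\frac{310}{64}+2\le-\frac52$. Gronwall's lemma gives
$$\bE[\Lambda_tK_t]\le C\tau^{5/2}\Big(1+\int_0^t(1-s)^{-3/2}ds\Big)\le C\tau^2 .$$

\medskip
\noindent{\it Step 4: integrability.} By \eqref{eq:coef} and Step 3,
$$\bE|F^H(t,\widehat H_t,\widehat Z_t)|\le C\tau+C\,\bE K_t/\tau\le C\tau.$$
To estimate $\widehat Z$, let $t_n=1-1/n$, so that $\int_{t_n}^{t_{n+1}}\tau^{-2}dt=1$. By \eqref{eq:coef}, the drift of $K^2$ is at most $C\tau^{-2}(K^2+\tau^6)$. Gronwall's lemma yields $\bE[K_t^2|\cF_{t_n}]\le C(K_{t_n}^2+n^{-6})$ for $t\in[t_n,t_{n+1}]$, with $C$ independent of $n$. By the conditional Jensen inequality and Step 3,
\begin{align*}
\bE\Big[\Big(\int_0^1\widehat Z_t^2dt\Big)^{1/2}\Big]&\le\sum_{n\ge1}\bE\Big[\Big(\int_{t_n}^{t_{n+1}}\frac4{\tau^2}\,\bE[K_t^2|\cF_{t_n}]\,dt\Big)^{1/2}\Big]\\
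&\le C\sum_{n\ge1}\big(\bE K_{t_n}+n^{-3}\big)<\infty .
\end{align*}
Both integrability conditions of Definition \ref{def:H} hold. They imply that $\widehat H_t$ converges a.s. as $t\to1$, and the limit is $0$ by Step 3 and Fatou's lemma. Thus $(\widehat H,\widehat Z)$ solves \eqref{eq:H}.
\end{proof}

\end{document}
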